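# Offline List Update – A Tight Conditional Bound in the Length of the List

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *list update problem*, $n$ items are kept in a list that may be rearranged over time, and each request costs the current position of the requested item. The optimal offline cost of $m$ requests can be computed by dynamic programming over all $n!$ orders of the list. The problem is NP-hard, but it has remained open whether the factorial running time is necessary. We show that offline list update can be solved in $(n!)^{1-\varepsilon}(n+m)^{O(1)}$ time for some $\varepsilon>0$ if and only if the Primal Pathwidth Strong Exponential Time Hypothesis fails. In particular, such an algorithm would give an exponential speed-up for CNF satisfiability with clauses of unbounded width. Furthermore, there is no $2^{O(n)}(n+m)^{O(1)}$-time algorithm unless FPT = W[1]. These results hold in the standard cost model, with paid exchanges only, and with free exchanges only.

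## 1 Introduction

A *self-organizing list* stores $n$ items in a linear order and serves a sequence of $m$ requests to them. In the standard model of Sleator and Tarjan [21], accessing the item at position $i$ costs $i$. The accessed item may then be moved towards the front at no charge (*free exchanges*). Any other swap of two adjacent items costs one (*paid exchange*). For example, serving the requests $c,c$ from the list $a,b,c$ costs 6 if we leave the list alone, but only 4 if we move $c$ to the front after the first access.

List update is one of the founding problems of competitive analysis. Move-to-front is 2-competitive [21], and a randomized algorithm achieves the ratio 1.6 [1]. Such guarantees are measured against the cheapest way to serve a sequence that is known in advance. In this paper, we ask how hard it is to compute this offline optimum.

**Exact Algorithms.** The general dynamic program of Manasse, McGeoch, and Sleator [15] takes $O((n!)^2m)$ time. Reingold and Westbrook [19] improved this to $O(2^n(n-1)!\,m)$, Pietrzak [18] to $O(n^3\,n!\,m)$, and Divakaran [5] to $O(n\cdot n!\,m)$. All of these algorithms keep a table entry for every order of the list. However, the cost of a solution is a sum over pairs of items. For other ordering problems with this property, such as Feedback Arc Set, a table with $2^n$ entries suffices, and one might hope for the same here.

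**Lower Bounds.** Ambühl [2] proved that offline list update is NP-hard, using a reduction from Feedback Arc Set via a weighted variant of the problem. We are not aware of a stronger lower bound, and NP-hardness does not exclude a single-exponential dependence on $n$. In their survey, Mohanty and Narayanaswamy [16, Section 9] list both faster exact algorithms and a lower bound for computing the optimum as open problems.

**Further Related Work.** Lokshtanov, Marx, and Saurabh [14] developed lower bounds of the form $2^{\Omega(k\log k)}$, and Kim and Gonçalves [10] proved such a bound for permutation constraints of arity four. Molter [17] recently derived bounds of this form from FPT ≠ W[1]. Iwata and Yoshida [9] showed that several problems of bounded width are equivalent with respect to exponential speed-ups. Lampis [12] introduced the *Primal Pathwidth Strong Exponential Time Hypothesis* (pw-SETH) and proved many further equivalences.

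Our proof uses four known ideas.

- Splitting the cost over pairs of items is called *list factoring* [3, 7]. It also underlies Ambühl's reduction.
- We store logarithmically many bits per element with the help of a small set of reference elements, as Gutin and Wahlström [6] do for workflow satisfiability.
- We repeat a test until monotone changes are exhausted, following Lokshtanov, Marx, and Saurabh [13].
- We detect one-directional errors with a checksum in the style of Berger [4].

**Results and Contribution.** We determine the optimal exponent of $n!$ for offline list update under pw-SETH, and we show that no weaker assumption can give the same bound. We first encode a nondeterministic computation on $p$ bits in a changing linear order of about $p/\log p$ elements (Section 3). Our main construction then lets a request sequence read and overwrite such an order with a constant number of extra items (Section 4). Together with a reduction in the other direction, this gives the equivalence with pw-SETH and the consequences for CNF satisfiability and Clique (Section 5). Some remaining questions are collected in Section 6.

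## 2 Definitions and Notation

All logarithms are binary. For a linear order $L$, we write $u<_L v$ if $u$ is in front of $v$. We let $d(L,L')$ be the number of pairs that $L$ and $L'$ order differently. This is the minimum number of adjacent swaps that turn $L$ into $L'$.

**Schedules.** An instance consists of an initial order $L_0$ of $n$ items and a request sequence $\sigma=\sigma_1\cdots\sigma_m$. A *schedule* is a sequence of orders $L_1,\dots,L_m$, and its *cost* is
$$\sum_{t=1}^m\Bigl(d(L_{t-1},L_t)+\bigl|\{v: v<_{L_t}\sigma_t\}\bigr|\Bigr).$$
It is a *forward schedule* if each $L_t$ arises from $L_{t-1}$ by moving $\sigma_t$ forward by zero or more positions.

Accessing an item at position $i$ and moving it to position $j\le i$ for free costs $i$. Moving it there first with paid exchanges and then accessing it also costs $i$. Hence the optimum in the standard model, and the optimum with paid exchanges only, both equal $m$ plus the minimum cost of a schedule. With free exchanges only, the optimum equals $m$ plus the minimum cost of a forward schedule.

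The problem Offline List Update asks whether there is a schedule of cost at most a given $\beta$. In the model with free exchanges only, it asks for a forward schedule.

**Register Programs.** A *register program* on $p$ Boolean registers is a sequence of instructions of two kinds. A *guess* overwrites a specified register with a value of our choice. A *check* tests a clause of at most three literals on the current register values. The program is *satisfiable* if we can choose the initial values and the guesses so that all checks succeed.

This is another way to write a 3-CNF formula with a path decomposition of width $p-1$ of its primal graph, in which two variables are adjacent if they share a clause. Given such a decomposition, we guess each variable into a vacant register when it enters the bags, and we check each clause at a bag that contains its variables. Conversely, we create one variable per initial value and per guess, and the $p$ variables in use at any moment form a bag. We can thus state the hypothesis of Lampis [12] as follows.

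> **pw-SETH.** There is no $\varepsilon>0$ such that the satisfiability of register programs with $p$ registers and $N$ instructions can be decided in $2^{(1-\varepsilon)p}(p+N)^{O(1)}$ time.

Note that two extra registers suffice to check clauses of any width. We split $l_1\vee\dots\vee l_w$ into $(l_1\vee y_1),(\neg y_1\vee l_2\vee y_2),\dots,(\neg y_{w-1}\vee l_w)$ and guess the $y_i$ alternately into these two registers.

## 3 Order Programs

In this section, we introduce an intermediate problem. Our request sequences will not be able to keep the order of two items fixed. They will only ensure that it changes in at most one direction. We therefore need two notions of a solution.

Let $S=\{s_1,\dots,s_\nu\}$ with $\nu\ge2$, and call $s_1,\dots,s_\nu$ the *base order*. An *atom* $a\prec b$, for distinct $a,b\in S$, is true in an order $\pi$ if $a<_\pi b$. An *order formula* of width $q$ is a conjunction of clauses, each a disjunction of exactly $q$ atoms. Shorter clauses can be padded by repeating an atom.

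An *order program* of width $q$ is a sequence of *steps* $(G_1,\Phi_1),\dots,(G_K,\Phi_K)$. Each $\Phi_k$ is an order formula of width $q$, and $G_k\subseteq S$ is the set of elements *released* in step $k$. We require $G_1=S$. A *solution* is a sequence of orders $\pi_1,\dots,\pi_K$ of $S$ such that $\pi_k$ satisfies $\Phi_k$.

- A solution is *strict* if $\pi_{k-1}$ and $\pi_k$ agree on $S\setminus G_k$ for every $k\ge2$.
- A solution is *lax* if $s_j<_{\pi_{k-1}}s_i$ implies $s_j<_{\pi_k}s_i$ for every $k\ge2$ and all $s_i,s_j\notin G_k$ with $i<j$.

**Proposition 1.** *Fix an integer $r\ge1$. Given a register program with $p$ registers, we can construct in polynomial time an order program of width $q=6(r+2)$ on $\nu=(1+2/r+o(1))\,p/\log p$ elements with the following properties. If the register program is satisfiable, then the order program has a strict solution. If the order program has a lax solution, then the register program is satisfiable.*

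*Proof.* By adding unused registers, we may assume that $p$ exceeds a suitable constant. Let $M=2^\ell$ be the largest power of two that is at most $p/\log^2p$. Then $M\ge\max\{r,3\}$.

**Digits.** The set $S$ consists of *markers* $\mu_1,\dots,\mu_{M-1}$, which come first in the base order, and of *digits*. The *value* of a digit $g$ in an order is the number of markers in front of $g$. If the markers appear sorted by index, then $g$ has a value other than $v$ if and only if
$$(g\prec\mu_v)\vee(\mu_{v+1}\prec g)$$
holds, where we omit atoms that mention $\mu_0$ or $\mu_M$. Hence we can express any condition on the values of at most $3(r+2)$ digits by one clause of width $q$ per forbidden combination. This takes at most $M^{3(r+2)}$ clauses.

**Blocks.** We group the digits into *blocks* of $r+2$ digits. A block with values $(v_1,\dots,v_r,w_1,w_0)$ is *valid* if
$$v_1+\dots+v_r+Mw_1+w_0=r(M-1).\tag{1}$$
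Since $r(M-1)<M^2$, every choice of $v_1,\dots,v_r$ has exactly one valid completion. A valid block thus stores $r\ell$ arbitrary bits. We distribute the registers over $\lceil p/(r\ell)\rceil$ blocks and add one spare block $Y$. As $\ell=(1-o(1))\log p$, we get
$$\nu=M-1+(r+2)\bigl(\lceil p/(r\ell)\rceil+1\bigr)=(1+2/r+o(1))\,p/\log p.$$

**Steps.** Every formula $\Phi_k$ demands that the markers are sorted and that all blocks are valid. The first step releases $S$ and demands nothing else.

A check becomes one step. It releases nothing and additionally demands that the stored bits satisfy the clause. This condition involves at most three blocks.

A guess of a register in block $X$ becomes two steps. The first releases $Y$ and demands that $Y$ stores the same bits as $X$. The second releases $X$ and demands that $X$ and $Y$ store the same bits, except possibly for the guessed one.

**Correctness.** A released digit can be moved to any gap between the markers without changing the order of the other elements. Therefore a successful execution of the register program yields a strict solution.

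Conversely, consider a lax solution and a step $k\ge2$ that does not release block $X$. This step releases no marker either, and markers precede digits in the base order. So a digit of $X$ that is in front of a marker in $\pi_{k-1}$ is still in front of it in $\pi_k$. In other words, no value in $X$ increases. Since (1) holds in both orders and has positive coefficients, no value in $X$ changes at all. The stored bits thus describe a successful execution. ∎

## 4 From Order Programs to List Update

We now simulate an order program by a request sequence. We first give a lower bound on the cost of each pair of items and characterize when it is attained (Section 4.1). The budget in our reduction is the sum of these bounds, so every pair has to attain its bound (Section 4.2).

### 4.1 Tilings

Fix a schedule and a pair $\{u,v\}$ of items. The pair *flips* at time $t$ if $L_{t-1}$ and $L_t$ order it differently. A request to $u$ at time $t$ is a *miss* for the pair if $v<_{L_t}u$, and symmetrically for requests to $v$. The *cost of the pair* is its number of flips plus its number of misses. The cost of the schedule is the sum of the costs of all pairs.

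The *projection* of $\sigma$ to a set of items is the subsequence of requests to these items. A *tiling* for a pair partitions its projection into pins and dominoes. A *pin* is a single request. A *domino* $uv$ consists of two consecutive requests of the projection, first to one item $u$ and then to the other item $v$. If these requests occur at times $t'<t$, then the domino *covers* the times $t'+1,\dots,t$.

A schedule *respects* the tiling if

1. no pin is a miss, and
2. every flip of the pair occurs at a time covered by a domino $uv$ and puts $v$ in front of $u$.

**Lemma 2.** *The cost of a pair is at least the number of dominoes in its tiling. Equality holds if and only if the schedule respects the tiling.*

*Proof.* We charge to each domino the misses among its two requests and the flips at the times it covers. Nothing is charged twice.

If a domino $uv$ covers no flip, then exactly one of its requests is a miss, so its charge is one. If it covers a flip, then its charge is at least one. In this case the charge is exactly one if and only if there is a single flip and no miss, that is, a single flip that puts $v$ in front of $u$.

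The remaining cost consists of missed pins and uncovered flips. Since consecutive flips have opposite directions, condition 2 allows at most one flip per domino. The claim follows. ∎

### 4.2 The Reduction

**Proposition 3.** *Given an order program of width $q\ge2$ on $\nu$ elements, we can construct in polynomial time a list update instance with $\nu+q$ items and a number $\beta$ with the following properties. If the program has a strict solution, then there is a forward schedule of cost $\beta$. If there is any schedule of cost at most $\beta$, then the program has a lax solution.*

*Proof.* The items form two *groups*, namely the elements $S$ of the program and the *helpers* $Z=\{z_1,\dots,z_q\}$. The helpers have base order $z_1,\dots,z_q$, and we set $z_{q+1}=z_1$. A *round* of a group is a word that contains each of its items once. The *standard rounds* are $\mathbf s=s_1\cdots s_\nu$ and $\mathbf z=z_1\cdots z_q$. The initial list is $\mathbf s\,\mathbf z$.

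The idea is as follows. Each group is requested in rounds, so all fixed orders of a group are equally cheap. In any order of the helpers, some $z_i$ is in front of $z_{i+1}$, and we let this select the $i$-th atom of a clause. To verify the atom, we make the helpers travel through $S$ while $z_i$ is held back by one element and $z_{i+1}$ has to pass another.

**Release Gadgets.** For an item $g$ of a group $X$, let $w$ list $X\setminus\{g\}$ in base order. The *release gadget* of $g$ is the word
$$(w\,g)\,(g\,w)^{|X|}.$$
It consists of $|X|+1$ rounds. Each of them lists every pair not containing $g$ in base order.

**Atom Gadgets.** Let $a\prec b$ be the $i$-th atom of a clause, and set $x=z_i$ and $y=z_{i+1}$. Write $\mathbf s=PP'$ and $\mathbf z=QQ'$, where $P'$ starts with $a$ and $Q'$ starts with $x$. Define the possibly empty words $A,B,C$ by
$$\hat{\mathbf s}=P'P=a\,A\,b\,B\qquad\text{and}\qquad\hat{\mathbf z}=Q'Q=x\,y\,C.$$
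The *probe* of the atom is the word
$$\Pi=(x\,a\,A\,b\,y\,C\,B)^q\,(a\,x\,A\,y\,b\,C\,B)^q.$$
We call its $2q$ bracketed factors *passes*. Each pass projects to $\hat{\mathbf s}$ on $S$ and to $\hat{\mathbf z}$ on $Z$. The two kinds of passes differ only in the order of the pairs $\{a,x\}$ and $\{b,y\}$.

If $i=1$, let $R$ be the concatenation of the release gadgets of all helpers. Otherwise, let $R$ be empty. The *atom gadget* is the word
$$\underbrace{(\mathbf z\mathbf s)^q}_{\text{link}}\;\;R\,\mathbf z\mathbf zQ\;\;\underbrace{(\mathbf s\hat{\mathbf z})^\nu}_{\text{link}}\;\;\mathbf s\mathbf sP\;\;\underbrace{\Pi}_{\text{probe}}\;\;Q'\mathbf z\mathbf z\;\;\underbrace{(\hat{\mathbf s}\mathbf z)^\nu}_{\text{link}}\;\;P'\mathbf s\mathbf s.$$
Note that $P\hat{\mathbf s}^jP'=\mathbf s^{j+1}$ and $Q\hat{\mathbf z}^jQ'=\mathbf z^{j+1}$ for all $j\ge0$. Hence, apart from $R$, the projection of the gadget to either group consists of complete standard rounds.

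**The Request Sequence.** A *clause gadget* consists of the $q$ atom gadgets of the clause in order. A *test* of a formula is the concatenation of its clause gadgets. For $k=1,\dots,K$, the sequence $\sigma$ contains the release gadgets of all elements of $G_k$, followed by $\nu^2$ tests of $\Phi_k$. Its length is polynomial.

Cutting all links and probes out of $\sigma$ leaves pieces that we call *runs*. Each run requests only one group, and it requests every item of that group at least twice. The runs alternate between the groups, starting and ending with $S$. For a link or probe, we call the group of the preceding run *outgoing* and the group of the following run *incoming*.

**Tilings.** For a pair within one group, we take one domino from each round of that group. These tilings have no pins.

Now consider a pair with one item from each group, and a link or probe. Let $u$ be the outgoing and $v$ the incoming item of the pair. Take the part of the projection from the last $u$ of the preceding run to the first $v$ of the following run, and make every factor $uv$ of this part a domino. The parts for different links and probes are disjoint, since each run requests each of its items at least twice. All remaining requests of the pair are pins.

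The following table lists all cases, with dominoes in square brackets.

| Case | Part of the projection | Tiling |
|---|---|---|
| link | $u(vu)^jv$ with $j\in\{q,\nu\}$ | $[uv]^{j+1}$ |
| probe, pair $\{a,x\}$ | $a(xa)^q(ax)^qx$ | $[ax]^q\,a\,[ax]^q\,x$ |
| probe, pair $\{b,y\}$ | $b(by)^q(yb)^qy$ | $b\,[by]^q\,y\,[by]^q$ |
| probe, any other pair | $u(vu)^{2q}v$ or $u(uv)^{2q}v$ | $[uv]^{2q+1}$ or $u\,[uv]^{2q}\,v$ |

We read off two facts.

- **(F1)** Links contain no pins. A probe contains exactly two: the request to $a$ in pass $q$, for the pair $\{a,x\}$, and the request to $y$ in pass $q+1$, for the pair $\{b,y\}$.
- **(F2)** Within a link or probe, each request to an incoming item $v$ ends a domino $uv$ for every outgoing item $u$. The only exception is the pin of $\{b,y\}$ from (F1).

Let $\beta$ be the total number of dominoes over all pairs. By Lemma 2, every schedule costs at least $\beta$, with equality if and only if it respects all tilings.

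**From a Strict Solution to a Schedule.** Let $\pi_1,\dots,\pi_K$ be a strict solution. We construct a forward schedule, so an item only moves at the time of a request to it. During each run, the requested group occupies the front of the list. Thus no pin in a run is a miss. The order within a group changes only in release gadgets.

The release gadget of $g\in X$ lets us place $g$ anywhere in its group. In the first round, we move $g$ to the front. This is allowed because its request ends a domino $ug$ for every other $u\in X$. Suppose that $j$ items should end up in front of $g$. For $h=1,\dots,j$, the item directly behind $g$ overtakes $g$ in the $h$-th of the remaining rounds. This is allowed because these rounds have the dominoes $gu$.

In step $k$, we treat the elements of $G_k$ in this way one by one. We place each of them as in $\pi_k$ relative to $S\setminus G_k$ and the elements already treated. As the solution is strict, $S$ is then ordered by $\pi_k$ during all tests of step $k$.

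For each clause of $\Phi_k$, pick an atom that is true in $\pi_k$, say the $j$-th. We use $R$ to put the helpers into the order
$$\tau=z_j,z_{j-1},\dots,z_1,z_q,z_{q-1},\dots,z_{j+1},$$
which for $j=q$ is $z_q,\dots,z_1$. Note that $z_i<_\tau z_{i+1}$ holds only for $i=j$.

A link has as many repetitions as there are incoming items. In repetition $h$, the $h$-th item in the current order of the incoming group moves to position $h$. It overtakes only outgoing items, which (F2) allows.

For the first $q$ passes of a probe, we distinguish two cases.

- **Case 1: $y<_\tau x$.** For each $h$ up to the rank of $y$ in $\tau$, the $h$-th helper of $\tau$ moves to position $h$ in pass $h$. The other helpers, including $x$, stay behind $S$.
- **Case 2: $x<_\tau y$.** Then this is the probe of the chosen atom, so $a$ is in front of $b$. In pass $h$, the $h$-th helper of $\tau$ moves to the $h$-th position behind $a$.

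In both cases, $x$ stays behind $a$ throughout these passes, and $y$ is in front of $b$ at their end. So neither pin from (F1) is a miss. Finally, for $h=1,\dots,q$, the $h$-th helper of $\tau$ moves to position $h$ in pass $q+h$, unless it is there already.

In all these moves, helpers overtake only elements of $S$, and the pair $\{b,y\}$ does not flip after pass $q$. Hence (F2) allows every flip. After each link or probe, the incoming group is at the front, as required. The schedule respects all tilings and therefore costs $\beta$.

**From a Schedule to a Lax Solution.** Consider a schedule of cost at most $\beta$. It respects all tilings. For two items $u,v$ of the same group with $u$ before $v$ in the base order, every domino outside the release gadgets of $u$ and $v$ is of the form $uv$. We thus have the following.

- **(F3)** Outside the release gadgets of $u$ and $v$, any flip of this pair puts $v$ in front of $u$.

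In particular, at most $\binom\nu2<\nu^2$ flips within $S$ occur during the tests of step $k$. So the order of $S$ is constant throughout one of these tests. Call this order $\pi_k$. By (F3), the orders $\pi_1,\dots,\pi_K$ meet the condition in the definition of lax. It remains to show that $\pi_k$ satisfies $\Phi_k$.

Suppose that all atoms of some clause are false in $\pi_k$, and consider its gadget in the chosen test. Take the probe of its $i$-th atom $a\prec b$, with $x=z_i$ and $y=z_{i+1}$. Let $t_i$ be the time of the request to $y$ in pass $q$.

The request to $a$ in pass $q$ is a pin of $\{a,x\}$ and comes before $t_i$. The next domino of this pair starts only in pass $q+1$. Hence $a$ is in front of $x$ at time $t_i$.

For the pair $\{b,y\}$, a domino ends at time $t_i$, and the next request of the pair is the pin $y$ in pass $q+1$. No time after $t_i$ up to and including this pin is covered. Hence $y$ is in front of $b$ at time $t_i$.

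Since the atom is false, the order $L_{t_i}$ has
$$z_{i+1}=y\;<\;b\;<\;a\;<\;x=z_i.$$
No helper is released between $t_1$ and $t_q$. For $i<q$, it thus follows from (F3) that $z_{i+1}$ is still in front of $z_i$ at time $t_q$. So $L_{t_q}$ has $z_q<\dots<z_1$. But the last probe gives $z_1=z_{q+1}<z_q$ in $L_{t_q}$, a contradiction. ∎

## 5 The Complexity of Offline List Update

Before stating the main theorem, we give the reduction in the other direction.

**Proposition 4.** *In each of the three cost models, Offline List Update reduces in polynomial time to the satisfiability of a register program with $n\lceil\log n\rceil+O(\log(n+m))$ registers.*

*Proof.* Never changing the list costs less than $nm$, so we may assume $0\le\beta\le nm$. We store the list as $n$ entries of $\lceil\log n\rceil$ bits, together with a cost counter with values in $\{0,\dots,\beta\}$. Checks of single literals initialize the list to $L_0$ and the counter to zero.

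Consider any operation given by a relation between the old and new contents of $O(\log(n+m))$ registers. To perform it, we guess the new contents into scratch registers and check the relation with one wide clause per forbidden combination. We then guess the original registers and check that they equal the scratch registers. This takes polynomially many instructions, and the scratch registers can be reused.

For request $\sigma_t$, we make $n-1$ sweeps over $j=1,\dots,n-1$ with the operation "either do nothing, or swap entries $j$ and $j+1$ and add one to the counter". As in bubble sort, this can realize any transition from $L_{t-1}$ to $L_t$ with exactly $d(L_{t-1},L_t)$ swaps, and fewer swaps never suffice. To obtain only forward schedules, we allow a swap only if entry $j+1$ is $\sigma_t$.

Then, for $j=1,\dots,n$, we apply the operation "if entry $j$ is $\sigma_t$, add $j-1$ to the counter". No operation may raise the counter above $\beta$. The program is satisfiable exactly if the required schedule exists. ∎

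**Theorem 5.** *In each of the three cost models, the following statements are equivalent.*

1. *For some $\varepsilon>0$, Offline List Update can be solved in $(n!)^{1-\varepsilon}(n+m)^{O(1)}$ time.*
2. *pw-SETH is false.*

*Proof.* Assume the first statement with $\varepsilon<1$, and fix an integer $r>2/\varepsilon$. Propositions 1 and 3 turn a register program with $p$ registers and $N$ instructions into an instance of polynomial size. If the program is satisfiable, then the instance has a forward schedule of cost $\beta$. Otherwise, it has no schedule of cost at most $\beta$. So the reduction is correct in all three models.

The instance has $n=(1+2/r+o(1))\,p/\log p$ items, and thus
$$\log(n!)\le n\log n\le(1+\varepsilon)p+O(1).$$
We can therefore decide the program in $2^{(1-\varepsilon^2)p}(p+N)^{O(1)}$ time.

Conversely, suppose that register programs can be decided in $2^{(1-\varepsilon)p}(p+N)^{O(1)}$ time. We have $n\lceil\log n\rceil=\log(n!)+O(n)$. By Proposition 4, we can then solve Offline List Update in $(n!)^{1-\varepsilon}2^{O(n)}(n+m)^{O(1)}$ time, which is in $(n!)^{1-\varepsilon/2}(n+m)^{O(1)}$. ∎

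The same reduction relates list update to two more familiar problems.

**Corollary 6.** *The following holds in each of the three cost models.*

1. *If Offline List Update can be solved in $(n!)^{1-\varepsilon}(n+m)^{O(1)}$ time with $0<\varepsilon<1$, then the satisfiability of a CNF formula $\varphi$ with $p$ variables and clauses of arbitrary width can be decided in $2^{(1-\varepsilon^2)p}|\varphi|^{O(1)}$ time.*
2. *Unless FPT = W[1], Offline List Update cannot be solved in $2^{(n\log n)/f(n)}(n+m)^{O(1)}$ time for any positive, computable, nondecreasing, unbounded function $f$.*

*Proof.* The formula $\varphi$ can be checked by a register program with $p+2$ registers. The first claim thus follows from the proof of Theorem 5.

For the second claim, consider the W[1]-complete problem of deciding whether a graph on $N$ vertices has a clique of size $k\le N$. We store $k$ vertex names in $k\lceil\log N\rceil$ registers. For any two of the names, we exclude each combination that is not an edge by one wide clause. This program has size $N^{O(1)}$ and $k\lceil\log N\rceil+2$ registers.

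With $r=1$, Propositions 1 and 3 give an equivalent instance of size $N^{O(1)}$ with $n\log n=O(k\log N)$. If $f(n)\ge k$, the assumed algorithm takes $N^{O(1)}$ time. Otherwise, $n$ is bounded by a computable function of $k$, and we use dynamic programming over all $n!$ orders. Hence Clique is fixed-parameter tractable. ∎

**Expensive Exchanges.** Reingold, Westbrook, and Sleator [20] consider a model without free exchanges in which each swap costs a fixed integer $\lambda\ge1$. Our lower bounds carry over to this model, since replacing each request by $\lambda$ consecutive copies multiplies the minimum schedule cost by exactly $\lambda$.

Indeed, a schedule for $\sigma$ can serve all copies of a request from the same order, at $\lambda$ times its cost. Conversely, take a schedule for the longer sequence. For each $j\le\lambda$, the orders that serve the $j$-th copies form a schedule for $\sigma$. Together, these $\lambda$ schedules pay for each access once and for each swap at most $\lambda$ times. So one of them has at most a $1/\lambda$ fraction of the given cost.

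## 6 Discussion and Open Problems

We have shown that improving the exponent of $n!$ for offline list update is the same problem as improving the $2^p$ dynamic program for satisfiability on pathwidth $p$. The reason is that the order of a list can serve as a rewritable memory of almost $\log(n!)$ bits, even though its cost is a sum over pairs. Our reductions are unconditional. The resulting lower bounds need a hypothesis, since an unconditional one would separate P from NP.

Several questions remain. Our result fixes the leading term of the exponent but does not exclude smaller savings. Can the optimum be computed in $(n!/c^n)(n+m)^{O(1)}$ time for some $c>1$?

Our instances request every item many times. It would be interesting to know whether single-exponential time is possible for short sequences, say when $m=O(n)$. The reduction also relies on a budget without slack, so it does not rule out good approximation algorithms.

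Lastly, other problems also ask for a sequence of orders with few adjacent swaps. Examples are crossing minimization in storyline drawings [11] and qubit routing on a path [8]. Order programs may be a useful starting point for determining their exact complexity as well.

## References

[1] S. Albers, B. von Stengel, R. Werchner. A combined BIT and TIMESTAMP algorithm for the list update problem. *Inf. Process. Lett.* 56, 1995.

[2] C. Ambühl. Offline list update is NP-hard. *ESA*, 2000. Full version in *SIGACT News*, Online Algorithms Column 31, 2017.

[3] J. L. Bentley, C. C. McGeoch. Amortized analyses of self-organizing sequential search heuristics. *Commun. ACM* 28, 1985.

[4] J. M. Berger. A note on error detection codes for asymmetric channels. *Inf. Control* 4, 1961.

[5] S. Divakaran. An optimal offline algorithm for list update. arXiv:1404.7638, 2014.

[6] G. Gutin, M. Wahlström. Tight lower bounds for the workflow satisfiability problem based on the Strong Exponential Time Hypothesis. arXiv:1508.06829, 2015.

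[7] S. Irani. Two results on the list update problem. *Inf. Process. Lett.* 38, 1991.

[8] T. Ito, N. Kakimura, N. Kamiyama, Y. Kobayashi, Y. Okamoto. Algorithmic theory of qubit routing. *WADS*, 2023.

[9] Y. Iwata, Y. Yoshida. On the equivalence among problems of bounded width. *ESA*, 2015.

[10] E. J. Kim, D. Gonçalves. On exact algorithms for permutation CSP. arXiv:1203.2801, 2012.

[11] I. Kostitsyna, M. Nöllenburg, V. Polishchuk, A. Schulz, D. Strash. On minimizing crossings in storyline visualizations. *GD*, 2015.

[12] M. Lampis. The Primal Pathwidth SETH. *SODA*, 2025.

[13] D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14, 2018.

[14] D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.

[15] M. S. Manasse, L. A. McGeoch, D. D. Sleator. Competitive algorithms for on-line problems. *STOC*, 1988.

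[16] R. Mohanty, N. S. Narayanaswamy. Online algorithms for self-organizing sequential search – a survey. arXiv:0909.0095, 2009.

[17] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.

[18] K. Pietrzak. Ein $O(m\,n!\,n^3)$ Algorithmus für das Offline List Update. Manuscript, as cited in [5].

[19] N. Reingold, J. Westbrook. Off-line algorithms for the list update problem. *Inf. Process. Lett.* 60, 1996.

[20] N. Reingold, J. Westbrook, D. D. Sleator. Randomized competitive algorithms for the list update problem. *Algorithmica* 11, 1994.

[21] D. D. Sleator, R. E. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM* 28, 1985.
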